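\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bH}{\bm{H}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bS}{\bm{S}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\mmse}{mmse}
\allowdisplaybreaks

\begin{document}
\title{Asymptotic MMSE Under Sparse Representation Modeling:\\ A Correction and a Short Proof}
\author{Claude}
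\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic problem of compressed sensing is to estimate a sparse random vector $\bX$ from $\bY=\bH\bX+\bW$, where $\bH$ has i.i.d.\ entries and $\bW$ is Gaussian noise. Huleihel and Merhav stated a single-letter formula for the limiting minimum mean-square error (MMSE), and suggested that it equals the replica prediction. Their theorem cannot be proved as stated, because it is false: at the sparsity and measurement rate of their own example, we show that the formula is negative once the noise is weak enough. We then give a short proof of the correct statement, the replica formula, for their whole model, including dependent supports and non-Gaussian matrices. It determines the MMSE whenever the replica potential has a unique minimizer, which excludes at most countably many rates. The replica formula itself is known; the contribution is the proof. It evaluates the information in one extra measurement and solves the resulting first-order equation by elementary calculus.
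\end{abstract}

\section{Introduction}

In the Bayesian approach to compressed sensing, a random sparse signal $\bX\in\mathbb{R}^n$ is observed through $k=\lfloor Rn\rfloor$ noisy random projections. The benchmark for every decoder is the MMSE per component as $n\to\infty$. Huleihel and Merhav \cite[Theorem 1]{HM} stated a formula for this limit, for signals with Gaussian non-zero entries and a possibly dependent support.

The goal of this paper is a simple derivation of the same limit under the same assumptions. The answer is not the formula of \cite{HM}, which Theorem \ref{th:false} below disproves. What we prove instead is Theorem \ref{th:main}, in which that formula is replaced by the replica prediction of \cite{Tanaka,GV,GBS}.

Several proofs of the replica prediction are available for i.i.d.\ signals. Reeves and Pfister \cite{RP} treated Gaussian matrices under a single-crossing condition on the prior. They combined three results: an identity for the information in one new measurement, a fixed-point equation for the MMSE, and a boundary condition at $R=\infty$. Barbier, Macris, Dia and Krzakala \cite{BMDK} used interpolation, spatial coupling and message passing, for discrete priors whose potential has at most three stationary points. The simplest earlier method known to us is the adaptive interpolation of Barbier and Macris \cite{BM}. In \cite{BKMMZ} it was extended to generalized linear models, unbounded priors and non-Gaussian matrices, and used to obtain estimation errors. Chen and Xia \cite{CX} obtained the mutual information of generalized linear models by the Hamilton--Jacobi method of Mourrat \cite{Mourrat}, with an interpolation parameter as time and two space variables.

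Our proof is closest to \cite{RP} and \cite{Mourrat}. From \cite{RP} we take the one-measurement identity, and the idea of deriving it from concentration of an information density and a conditional central limit theorem (see also \cite{Reeves}). From \cite{Mourrat} we take the idea of adding a Gaussian side channel to get a closed equation. The point is that, with $R$ as the time variable, the one-measurement identity \emph{is} such an equation. The other two results of \cite{RP}, and the single-crossing condition, then become unnecessary. The side channel also shortens the proof of the identity itself. Compared with \cite{BM,BKMMZ}, there is no interpolating Hamiltonian to differentiate, no differential equation for an interpolation path, and no overlap estimate along such a path. Unbounded signals and non-Gaussian matrices are treated directly, without truncation or a separate universality argument. Beyond textbook facts, we use only the I-MMSE relation and the Efron--Stein inequality.

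Section \ref{sec:model} describes the model, and Section \ref{sec:main} states the two theorems. Section \ref{sec:proof} contains the entire proof of Theorem \ref{th:main}, and Section \ref{sec:conc} concludes. The counterexample is verified in Appendix \ref{app:false}, and the standard tools are stated in Appendix \ref{app:tools}.

\section{Notation Conventions and Problem Formulation}\label{sec:model}

\subsection{Notation Conventions}
Vectors and matrices are set in bold, logarithms are natural, and $z_+=\max\{z,0\}$. We write $\ent(\cdot)$ for differential entropy, $h_2$ for the binary entropy function, and $\mmse(\bX|\cO)=\E\norm{\bX-\E[\bX|\cO]}^2$. The symbols $N,\bN,\bN'$ denote standard Gaussian variables or vectors, independent of each other and of the model. The letter $C$ denotes constants that do not depend on $n$.

\subsection{Model and Problem Formulation}\label{sub:model}
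The model is that of \cite{HM}. Let $X_i=S_iU_i$, where the $U_i$ are i.i.d.\ $\mathcal{N}(0,\sigma^2)$ and independent of $\bS\in\{0,1\}^n$, and
\[
P_{\bS}(\bm{s})\propto\exp\{nf(m_{\bm{s}})\},\qquad m_{\bm{s}}=\frac1n\sum_{i=1}^ns_i .
\]
Here $f$ is twice differentiable on $[0,1]$, and $h_2+f$ has a unique maximizer $m_a$. By the method of types, $m_{\bS}\to m_a$ in probability. The observation is
\[
\bY=\bH\bX+\bW,
\]
with $\bH,\bX,\bW$ independent. The $W_j$ are i.i.d.\ $\mathcal{N}(0,1/\beta)$. The $k\times n$ matrix $\bH$ has i.i.d.\ entries of mean zero and variance $1/n$, with $\E(\sqrt nH_{1,1})^4\le C$. (In \cite{HM}, eight moments are assumed.) For fixed $R,\beta>0$ and $k=\lfloor Rn\rfloor$, we seek the limit of
\[
D_n(R,\beta)\triangleq\frac1n\mmse(\bX|\bY,\bH).
\]

\begin{remark}
We use only that $\bS$ is exchangeable and that $m_{\bS}\to m_a$ in probability. Exact sparsity, mentioned in \cite[Remark 1]{HM}, is therefore covered. The proof also applies unchanged to any centered i.i.d.\ signal with a finite fourth moment.
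\end{remark}

\section{Main Results}\label{sec:main}

Let $X_0\sim(1-m_a)\delta_0+m_a\mathcal{N}(0,\sigma^2)$, with variance $v=m_a\sigma^2$. Define
\[
I_0(\lambda)\triangleq I(X_0;\sqrt\lambda X_0+N),\qquad
M_0(\lambda)\triangleq\mmse(X_0|\sqrt\lambda X_0+N),
\]
and, for $d\in[0,v]$, the replica potential
\[
\Phi(d)\triangleq I_0\Big(\frac{R\beta}{1+\beta d}\Big)+\frac R2\Big[\log(1+\beta d)-\frac{\beta d}{1+\beta d}\Big].
\]

\begin{theorem}[Asymptotic MMSE]\label{th:main}
For all $R,\beta>0$, we have $\frac1nI(\bX;\bY|\bH)\to\min_{[0,v]}\Phi$. If the minimizer $d^\circ$ is unique, then
\[
\lim_{n\to\infty}D_n(R,\beta)=d^\circ=M_0\Big(\frac{R\beta}{1+\beta d^\circ}\Big).
\]
For each $\beta$, uniqueness fails for at most countably many $R$. At those rates, all limit points of $D_n$ lie between the smallest and the largest minimizer.
\end{theorem}

We next recall the claim of \cite[Theorem 1]{HM}, for $\sigma^2=1$. Put $P_y=m_aR+R/\beta$. For $x\in[0,1]$, let $b=b(x)$ be the positive root of $\beta xb^2+[1+\beta(R-x)]b=1$, and define the following functions of $x$:
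\begin{gather*}
g=1+\beta xb,\qquad \bar I=\frac Rx\log g-\log b-\frac{\beta Rb}{g},\qquad
V=\frac{\beta^3b^2x^2}{2g^2},\qquad L=\frac{\beta^2b}{2g^2},\\
t=f-\frac x2\bar I+VP_y,\qquad
\alpha(x,y)=\Big(1+\frac{\beta R}{g}\Big)^{-1}\Big(1+\frac{\beta R}{g}-\frac{\beta^2Rby}{g^2}\Big)^{-1}.
\end{gather*}
Let $Q\sim(1-m_a)\mathcal{N}(0,P_y)+m_a\mathcal{N}(0,P_y+R^2)$ and $K=[1+e^{\gamma-L(m)Q^2}]^{-1}$. Among the solutions $(m,\gamma)$ of
\begin{equation}\label{eq:HMsys}
\gamma=-L'(m)\E[KQ^2]-t'(m),\qquad m=\E K,
\end{equation}
select one that maximizes
\begin{equation}\label{eq:HMsel}
t(m)+m\gamma+\E\log\big(1+e^{L(m)Q^2-\gamma}\big).
\end{equation}
(We have written the hyperbolic functions of \cite{HM} as exponentials.) With $\rho_1=\E[KQ^2]$, $\rho_2=\E K^2$ and $\rho_3=\E[K^2Q^2]$, the claim is that $D_n$ converges to
\begin{equation}\label{eq:HM}
D_{\rm HM}=m_a-\frac{\beta^2\alpha(m,\rho_2)}{g^2(m)}\rho_3
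+\frac{2\beta^3\alpha(m,\rho_2)b(m)}{g^3(m)}\rho_2(\rho_1-mP_y).
\end{equation}

\begin{theorem}[Counterexample]\label{th:false}
Let $\sigma^2=1$ and $R=0.3$, and let the $S_i$ be i.i.d.\ with mean $0.1$. For all sufficiently large $\beta$, every selected pair $(m,\gamma)$ gives $D_{\rm HM}<0$. Hence \cite[Theorem 1]{HM} is false.
\end{theorem}

The faulty step is in \cite[Section IV-D]{HM}. Random matrix approximations are derived there for each \emph{fixed} pair of supports. Their failure probability at a pair drawn from the \emph{posterior} is then bounded by the largest failure probability at a fixed pair. This bound would be valid for supports independent of $(\bY,\bH)$, and posterior supports are not. A union bound does not repair the step, since there are $4^n$ pairs and the probability estimates decay polynomially. We have not attempted to reproduce the numerical agreement with the replica formula reported in \cite{HM}.

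\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Proof Outline}
We give the decoder the additional observation $\sqrt\lambda\bX+\bN$, and study the limiting mutual information per component, $F(R,\lambda)$. Its $\lambda$-derivative is half the MMSE. Its $R$-derivative is the information in one more measurement, whose unpredictable part is asymptotically Gaussian (Proposition \ref{prop:row}). Together these give
\[
\partial_RF=\tfrac12\log(1+2\beta\,\partial_\lambda F),\qquad F(0,\lambda)=I_0(\lambda).
\]
Concavity of $F$ in each variable lets us solve this equation directly. We do so for i.i.d.\ signals, pass to dependent supports by a coupling, and finally remove the side channel.

\subsection{Definitions}
From now on $k$ is a free parameter. Let $\cO_{k,\lambda}=(\bH,\bY,\sqrt\lambda\bX+\bN)$, where $\bH$ has $k$ rows and the last entry is omitted if $\lambda=0$. Let $Y_*=\bh^T\bX+W_*$ be one more measurement, with a fresh row $\bh$ and fresh noise $W_*$. Define
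\begin{gather*}
I_n(k,\lambda)\triangleq\tfrac1nI(\bX;\cO_{k,\lambda}),\qquad
M_n(k,\lambda)\triangleq\tfrac1n\mmse(\bX|\cO_{k,\lambda}),\\
J_n(k,\lambda)\triangleq n[I_n(k+1,\lambda)-I_n(k,\lambda)]=\ent(Y_*|\cO_{k,\lambda},\bh)-\ent(W_*),
\end{gather*}
and $\ell(d)\triangleq\frac12\log(1+\beta d)$. The I-MMSE relation and the Gaussian maximum-entropy bound give
\begin{equation}\label{eq:basic}
\partial_\lambda I_n=\tfrac12M_n,\qquad 0\le J_n\le\ell(M_n).
\end{equation}
Conditioning reduces both the MMSE and the entropy, so $M_n$ and $J_n$ are non-increasing in $k$ and in $\lambda$. Set $F_n(k/n,\lambda)=I_n(k,\lambda)$, and extend $F_n$ piecewise linearly in its first argument. The functions $F_n$ are then uniformly Lipschitz on $[0,\infty)^2$ and concave in each variable. The slope of $F_n(\cdot,\lambda)$ just to the right of $k/n$ is $J_n(k,\lambda)$.

\subsection{Auxiliary Results}

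\begin{lemma}\label{lem:smooth}
Let $\bT=\bV+\bN$ with $\bV$ independent of $\bN$, and let $e^{-G}$ be the density of $\bT$. For all $\bm{t}$ and $\bm{z}$,
\[
G(\bm{t}+\bm{z})\le G(\bm{t})+\E[\bm{z}^T\bN|\bT=\bm{t}]+\tfrac12\norm{\bm{z}}^2 .
\]
\end{lemma}
\begin{IEEEproof}
Apply Jensen's inequality to $e^{G(\bm{t})-G(\bm{t}+\bm{z})}=\E[e^{-\bm{z}^T\bN-\norm{\bm{z}}^2/2}|\bT=\bm{t}]$.
\end{IEEEproof}

\begin{lemma}\label{lem:var}
Let the $X_i$ be i.i.d.\ copies of $X_0$. Let $\bA$ be independent of $(\bX,\bN)$, with at most $Cn$ rows, which are mutually independent. Suppose that $\E\norm{\bm{a}}^4\le C$ for every row and every column $\bm{a}$ of $\bA$. Then $\bT=\bA\bX+\bN$ satisfies $\var\log p(\bT|\bA)=O(n)$.
\end{lemma}
\begin{IEEEproof}
Put $G=-\log p(\bT|\bA)$, and first fix $\bA$. Write $\bT=\sum_l\zeta_l\bm{b}_l$, where the $\zeta_l$ are the entries of $(\bX,\bN)$ and the $\bm{b}_l$ are the columns of $[\bA\ \bI]$. Resampling $\zeta_l$ changes it by some $\delta_l$ with $\E\delta_l^4\le C$. By Lemma \ref{lem:smooth}, this increases $G$ by at most
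\[
\delta_l\,\E[\bm{b}_l^T\bN|\bT]+\tfrac12\delta_l^2\norm{\bm{b}_l}^2 .
\]
By the Cauchy--Schwarz and Jensen inequalities, this quantity has second moment at most $C(1+\norm{\bm{b}_l}^4)$. The Efron--Stein inequality gives $\E\var(G|\bA)=O(n)$.

Up to a constant, $\E[G|\bA]$ is the mutual information of the channel with the fixed matrix $\bA$. Deleting a row $\bm{a}$ lowers it by an amount between $0$ and $\frac12\log(1+v\norm{\bm{a}}^2)\le\frac v2\norm{\bm{a}}^2$. The Efron--Stein inequality over the rows gives $\var\E[G|\bA]=O(n)$.
\end{IEEEproof}

The next result is a version of the one-measurement identity of \cite{RP}. Its last step is the two-copy argument for random projections \cite{DF}.

\begin{prop}[One more measurement]\label{prop:row}
Let the $X_i$ be i.i.d.\ copies of $X_0$. Fix $\lambda$, and let $k=O(n)$ and $\eta=n^{-1/4}$. If $M_n(k,\lambda)$ and $M_n(k,\lambda+\eta)$ both tend to $d$ along a subsequence, then $J_n(k,\lambda)\to\ell(d)$ along it.
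\end{prop}
\begin{IEEEproof}
Write $\cO=\cO_{k,\lambda}$ and $\bxi=\bX-\E[\bX|\cO]$. Let $\bxi'$ be a conditionally independent copy of $\bxi$ given $\cO$. Let $\bV=\sqrt\eta\bX+\bN'$, so that observing $(\cO,\bV)$ is equivalent to observing $\cO_{k,\lambda+\eta}$.

\emph{(i) $\norm{\bxi}^2/n\to d$ in $L^1$.} Let $q$ be the density of $\mathcal{N}(\sqrt\eta\,\E[\bX|\cO],\bI)$, and put
\begin{align*}
\Lambda&=-\log p(\bV|\cO)-\tfrac n2\log(2\pi e),\\
\Lambda_0&=-\log q(\bV)-\tfrac n2\log(2\pi e)
=\tfrac\eta2\norm{\bxi}^2+\sqrt\eta\,\bxi^T\bN'+\tfrac12(\norm{\bN'}^2-n).
\end{align*}
The last two terms of $\Lambda_0$ are $O(\sqrt n)$ in $L^1$. Since $\E e^{\Lambda-\Lambda_0}=1$, we have $\E(\Lambda-\Lambda_0)_+\le1$. Apply Lemma \ref{lem:var} to the matrix obtained by stacking $\sqrt\beta\bH$ and $\sqrt\lambda\bI$, with and without a further block $\sqrt\eta\bI$. Up to a constant, $\Lambda$ is the difference of the two log-densities, so $\E|\Lambda-\E\Lambda|=O(\sqrt n)$. Finally, by \eqref{eq:basic},
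\[
\E\Lambda=I(\bX;\bV|\cO)\ge\tfrac12n\eta M_n(k,\lambda+\eta).
\]
These four facts give
\[
\E\Big(M_n(k,\lambda+\eta)-\frac{\norm{\bxi}^2}{n}\Big)_+\le\frac{C}{\eta\sqrt n}\to0 .
\]
As $\E\norm{\bxi}^2/n\to d$ as well, (i) follows.

\emph{(ii) $\bxi^T\bxi'/n\to0$ in $L^1$.} Let $\bm{\Sigma}=\mathrm{Cov}(\bX|\cO)$ have eigenvalues $\mu_1\ge\dots\ge\mu_n$. Given $\cO$, the best affine estimator of $\bX$ from $\bV$ has error $\sum_i\mu_i/(1+\eta\mu_i)\le\tr\bm{\Sigma}-\mu_1+1/\eta$. Hence
\[
\E\mu_1\le n[M_n(k,\lambda)-M_n(k,\lambda+\eta)]+1/\eta=o(n),
\]
and $\E|\bxi^T\bxi'|\le\E\sqrt{\tr\bm{\Sigma}^2}\le\sqrt{nv\,\E\mu_1}=o(n)$.

\emph{(iii) The entropy.} We have $n^{-3/2}\sum_i\E|\xi_i|^3\to0$. By (i), (ii) and Lyapunov's central limit theorem, applied given $(\bxi,\bxi')$, the pair $(\bh^T\bxi,\bh^T\bxi')$ converges in law to two independent $\mathcal{N}(0,d)$ variables. Let $\varphi$ and $p_\infty$ be the densities of $\mathcal{N}(0,1/\beta)$ and $\mathcal{N}(0,d+1/\beta)$. The conditional density of $\bh^T\bxi+W_*$ is $p_n(y)=\E[\varphi(y-\bh^T\bxi)|\cO,\bh]$, and
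\[
\E p_n(y)\to p_\infty(y),\qquad
\E p_n(y)^2=\E[\varphi(y-\bh^T\bxi)\varphi(y-\bh^T\bxi')]\to p_\infty(y)^2 .
\]
Thus $p_n(y)\to p_\infty(y)$ in probability for each $y$. Fatou's lemma, applied to $p_n\log(\varphi(0)/p_n)\ge0$, gives $\liminf\ent(Y_*|\cO,\bh)\ge\ent(p_\infty)$. That is, $\liminf J_n\ge\ell(d)$. The matching upper bound is \eqref{eq:basic}.
\end{IEEEproof}

The last lemma will remove the side channel. It does not require independent components.

\begin{lemma}\label{lem:side}
$M_n(k,0)-M_n(k,\lambda)\le C\sqrt{J_n(k,0)-J_n(k,\lambda)}$, with $C$ independent of $k$ and $\lambda$.
\end{lemma}
\begin{IEEEproof}
Let $p_0$ and $p_1$ be the densities of $Y_*$ given $(\cO_{k,0},\bh)$ and given $(\cO_{k,\lambda},\bh)$. Let $\delta$ be the difference of their means. Since $\E\bh\bh^T=\bI/n$,
\[
\E\delta^2=M_n(k,0)-M_n(k,\lambda),\qquad
\E D_{\rm KL}(p_1\Vert p_0)=J_n(k,0)-J_n(k,\lambda).
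\]
The squared Hellinger distance $\Gamma=\int(\sqrt{p_1}-\sqrt{p_0})^2$ is at most $\min\{2,D_{\rm KL}(p_1\Vert p_0)\}$. By the Cauchy--Schwarz inequality, $\delta^2\le2\Gamma\int y^2(p_0+p_1)\,dy$. A second application gives $\E\delta^2\le4(\E Y_*^4)^{1/2}(2\E D_{\rm KL}(p_1\Vert p_0))^{1/2}$, and $\E Y_*^4\le C$.
\end{IEEEproof}

\subsection{Main Steps in the Proof of Theorem \ref{th:main}}
In Steps 1 and 2, the $X_i$ are i.i.d.\ copies of $X_0$.

\emph{Step 1: The limiting equation.} By the Arzel\`a--Ascoli theorem, every subsequence of $(F_n)$ has a locally uniformly convergent subsequence. Let $F$ be such a limit. It is Lipschitz and concave in each variable, and $F(0,\cdot)=I_0$. Let $d_\pm(R,\lambda)\in[0,v]$ be twice its right and left $\lambda$-derivatives. By concavity, $d_+$ is right-continuous in $\lambda$, $d_-$ is left-continuous, and for each $R$ they agree outside a countable set. We claim that for all $R,R'\ge0$,
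\begin{equation}\label{eq:HJ}
F(R',\lambda)\le F(R,\lambda)+(R'-R)\,\ell(d_\pm(R,\lambda)),
\end{equation}
where $\lambda\ge0$ for $d_+$ and $\lambda>0$ for $d_-$.

Suppose first that $\lambda>0$ and $d_+=d_-=d$. For $k=\lfloor Rn\rfloor$, convergence of derivatives of concave functions gives the hypothesis of Proposition \ref{prop:row}. So $J_n(k,\lambda)\to\ell(d)$, and \eqref{eq:HJ} is the limit of the tangent inequality for $F_n(\cdot,\lambda)$ at $k/n$. One-sided limits in $\lambda$ give the remaining cases.

\emph{Step 2: Its solution.} Let $a(d)=\beta/(1+\beta d)$, $\mathcal{A}=[a(v),\beta]$, and $c(a)=\frac12[a/\beta-1-\log(a/\beta)]$. The function $c$ is convex, and $\log z\le z-1$ gives
\begin{equation}\label{eq:dual}
\ell(d)-\tfrac12ad\le c(a),\qquad\text{with equality for }a=a(d).
\end{equation}
We show that $F$ is given by the Hopf--Lax formula
\[
F^*(R,\lambda)\triangleq\min_{a\in\mathcal{A}}\{I_0(\lambda+Ra)+Rc(a)\}.
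\]

For the upper bound, fix $a\in\mathcal{A}$. At any point with $\lambda>0$, put $d=d_-(R,\lambda)$ and apply \eqref{eq:HJ} at $(R,\lambda-a\epsilon)$. As $\epsilon\downarrow0$,
\[
F(R+\epsilon,\lambda-a\epsilon)-F(R,\lambda)\le\epsilon[\ell(d)-\tfrac12ad]+o(\epsilon)\le\epsilon c(a)+o(\epsilon).
\]
Integrating along the segment from $(0,\lambda+Ra)$ to $(R,\lambda)$ gives $F\le F^*$.

For the lower bound, fix $\theta,B>0$, and let $(R,\lambda)$ minimize $F-F^*+\theta R$ over the triangle $\{R,\lambda\ge0:\lambda+\beta R\le B\}$. Suppose that $R>0$. Put $d=d_+(R,\lambda)$ and $a=a(d)$; as in \cite{BM}, the direction is chosen from the current MMSE. For small $\epsilon>0$, the point $(R-\epsilon,\lambda+a\epsilon)$ lies in the triangle. By \eqref{eq:HJ} at $(R,\lambda+a\epsilon)$ and equality in \eqref{eq:dual},
\[
F(R-\epsilon,\lambda+a\epsilon)\le F(R,\lambda)-\epsilon c(a)+o(\epsilon).
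\]
On the other hand,
\[
F^*(R-\epsilon,\lambda+a\epsilon)\ge F^*(R,\lambda)-\epsilon c(a).
\]
Indeed, if $a'$ is optimal on the left, use $[(R-\epsilon)a'+\epsilon a]/R$ on the right, and the convexity of $c$. So $F-F^*+\theta R$ drops by at least $\theta\epsilon-o(\epsilon)$, a contradiction. The minimum is therefore at $R=0$, where it is zero. As $\theta$ and $B$ are arbitrary, $F\ge F^*$. All subsequential limits agree, so $F_n\to F^*$.

\emph{Step 3: Dependent supports.} Let $\bX$ follow the model of Section \ref{sub:model}, and let $\bX'$ be the i.i.d.\ signal, with pattern $\bS'$. Couple them by using the same $U_i$, and by taking both supports to be initial segments of one uniformly random ordering of the indices. Then
\[
\E\norm{\bX-\bX'}^2=n\sigma^2\,\E|m_{\bS}-m_{\bS'}|=o(n).
\]
Let $\bA$ stack $\sqrt\beta\bH$ and $\sqrt\lambda\bI$, and put $\bT=\bA\bX+\bN$ and $\bT'=\bA\bX'+\bN$. Then $\delta\triangleq\E\norm{\bT-\bT'}^2=(\beta k/n+\lambda)\,o(n)$. If $e^{-G}$ is the density of $\bT'$ given $\bA$, then Gibbs' inequality and Lemma \ref{lem:smooth} give
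\[
\ent(\bT|\bA)\le\E G(\bT)\le\ent(\bT'|\bA)+\sqrt{(k+n)\delta}+\delta/2 .
\]
(This way of comparing entropies follows \cite{PW}.) The same holds with $\bT$ and $\bT'$ exchanged. Hence $F_n\to F^*$, locally uniformly, for $\bX$ too. Substituting $a=a(d)$ shows that $F^*(R,0)=\min\Phi$, which is the first assertion of the theorem.

\emph{Step 4: The MMSE.} We have $\Phi'(d)=\frac R2a(d)^2[d-M_0(Ra(d))]$, so $\Phi'(0)\le0\le\Phi'(v)$. Every minimizer therefore satisfies $d=M_0(Ra(d))$. At $\lambda=0$ and at the corresponding $a=a(d)$, the expression $I_0(\lambda+Ra)+Rc(a)$ has $R$-derivative $\ell(d)$ and $\lambda$-derivative $d/2$. By the envelope theorem, the concave function $F^*(\cdot,0)$ is differentiable at $R$ exactly when the minimizer is unique. This excludes at most countably many $R$.

Assume uniqueness, so that also $\partial_\lambda^+F^*(R,0)=d^\circ/2$, and let $k=\lfloor Rn\rfloor$. Choose $\lambda_n\downarrow0$ so slowly that the middle term of
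\[
M_n(k,\lambda_n)\le\frac{2[I_n(k,\lambda_n)-I_n(k,0)]}{\lambda_n}\le M_n(k,0)
\]
tends to $d^\circ$. The concave functions $F_n(\cdot,0)$ and $F_n(\cdot,\lambda_n)$ both converge to $F^*(\cdot,0)$. Their slopes $J_n(k,0)$ and $J_n(k,\lambda_n)$ thus have the same limit. By Lemma \ref{lem:side}, the outer terms differ by $o(1)$, and so $D_n=M_n(k,0)\to d^\circ$.

Finally, approach an exceptional $R$ from either side through non-exceptional rates. The minimizers at these rates accumulate only at minimizers for $R$, and $D_n$ is non-increasing in the rate. This gives the last assertion. \hfill$\blacksquare$

\section{Conclusion}\label{sec:conc}
In the model of \cite{HM}, the asymptotic MMSE is given by the replica formula, and the formula \eqref{eq:HM} is wrong in general. Once a side channel is present, the information in a single measurement determines the whole limit, and fourth moments suffice to compute it. At a rate where the potential has several minimizers, we have determined the mutual information but have only bounded the MMSE. We make no claim that the MMSE converges there.

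\appendices
\section{Proof of Theorem \ref{th:false}}\label{app:false}
Here $m_a=0.1$, $R=0.3$, and $f$ is linear. Put $P=m_aR=0.03$. All limits are taken as $\beta\to\infty$.

\subsection{A change of variable}
The equation for $b$ reads $b(g+\beta R)=g$. With $w=\beta b/g$, it gives $b=1-Rw$ and $1/g=1-xw$. Hence
\[
w=\beta(1-Rw)(1-xw),\quad V=\tfrac\beta2x^2w^2,\quad L=\tfrac\beta2w(1-xw),\quad
\alpha(x,y)=\frac{b^2}{1-Ryw^2},
\]
and \eqref{eq:HM} becomes
\begin{equation}\label{eq:HM2}
D_{\rm HM}=m_a-\frac{w^2[\rho_3-2w\rho_2(\rho_1-mP_y)]}{1-R\rho_2w^2},\qquad w=w(m).
\end{equation}
Both $1-Rw$ and $1-xw$ are positive, and their product is at most $1/(\beta R)$. So $w(x)\to1/\max\{R,x\}$ uniformly on $[0,1]$. Also $1\le g\le1+\beta$ and $1\le1/b\le1+\beta R$, so $x\bar I(x)=O(\log\beta)$ uniformly.

\subsection{The selection rule}
For $x\in(0,1)$, let
\[
\Psi(x)=t(x)+\min_\gamma\big\{x\gamma+\E\log(1+e^{L(x)Q^2-\gamma})\big\}.
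\]
The minimizing $\gamma(x)$ is the unique solution of $\E K=x$, and $\Psi'=t'+\gamma+L'\E[KQ^2]$. The solutions of \eqref{eq:HMsys} are thus the critical points of $\Psi$, and \eqref{eq:HMsel} is the value of $\Psi$ there. For fixed $\beta$, the derivatives $t'$ and $L'$ are bounded, while $\gamma(0+)=+\infty$ and $\gamma(1-)=-\infty$. So $\Psi$ attains its maximum in $(0,1)$, and the selected $m$ is a global maximizer.

Let $T_\beta(x)=\inf_\tau\{x\tau+\E(Q^2-\tau)_+\}$. This is the integral of $Q^2$ over its upper tail of probability $x$, and it is continuous on $[0,1]$. From $z_+\le\log(1+e^z)\le z_++\log2$ we get $0\le\Psi-t-LT_\beta\le\log2$. We also have the identity $\Psi-t=L\,\E[KQ^2]+\E h_2(K)$. Therefore
\begin{equation}\label{eq:rho1}
|\rho_1-T_\beta(m)|\le\frac{\log2}{L(m)} .
\end{equation}
Define $Q_\infty$ and $T$ in the same way as $Q$ and $T_\beta$, with $P$ in place of $P_y$. We can couple the variables so that $Q^2-Q_\infty^2=(R/\beta)N^2$, and hence $|T_\beta-T|\le R/\beta$. Inserting the limit of $w$ into $V$ and $L$, we find that, uniformly in $x$,
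\begin{equation}\label{eq:Psilim}
\frac{\Psi(x)}{\beta}\to\frac P2+\frac{(R-x)_+\Delta(x)}{2R^2},\qquad
\Delta(x)\triangleq T(x)-(R+x)P .
\end{equation}

\subsection{Location of the maximizer}
We have $Q_\infty/\sqrt P\sim0.9\,\mathcal{N}(0,1)+0.1\,\mathcal{N}(0,4)$. Take $\tau_0=1.6^2P$. With $\phi$ the standard normal density, put
\[
\omega(z)=\E(N^2-z^2)_+=2z\phi(z)+(1-z^2)\pr\{|N|>z\}.
\]
To within $10^{-4}$, the tail probabilities $\pr\{|N|>z\}$ at $z=1.6$ and $z=0.8$ are $0.1096$ and $0.4237$, and the densities are $0.1109$ and $0.2897$. Thus $\omega(1.6)>0.18$ and $\omega(0.8)>0.61$, and
\begin{gather*}
x_0\triangleq\pr\{Q_\infty^2>\tau_0\}\in(0.140,0.142),\\
A\triangleq\E(Q_\infty^2-\tau_0)_+/P-R=0.9\,\omega(1.6)+0.4\,\omega(0.8)-0.3>0.1 .
\end{gather*}
Choosing $\tau=\tau_0$ in the definition of $T$ gives, for $x\le R$,
\[
(R-x)\Delta(x)\le P(0.3-x)(A+1.56x),\qquad\text{with equality at }x_0 .
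\]
The parabola on the right is positive at $x_0$. Its vertex lies to the left of $0.12$, so it is strictly decreasing on $[x_0,R]$. Consequently, every maximizer $x_*$ of the limit in \eqref{eq:Psilim} satisfies
\begin{equation}\label{eq:xstar}
x_*\le x_0<R/2,\qquad\Delta(x_*)>0 .
\end{equation}

\subsection{The limit of the formula}
Suppose that $D_{\rm HM}\ge0$ for selected pairs along a sequence $\beta\to\infty$. Pass to a subsequence with $m\to x_*$. By uniform convergence, $x_*$ maximizes the limit in \eqref{eq:Psilim}. By \eqref{eq:xstar}, $w(m)\to1/R$ and $L(m)\to\infty$, and then \eqref{eq:rho1} gives $\rho_1\to T(x_*)$.

The density of $Q$ is bounded uniformly in $\beta$, and $K(1-K)\le e^{-|LQ^2-\gamma|}$. For every $\epsilon>0$, therefore,
\[
\E[K(1-K)]\le e^{-L\epsilon}+\pr\{|Q^2-\gamma/L|\le\epsilon\}\le e^{-L\epsilon}+C\sqrt\epsilon ,
\]
with $C$ independent of $\beta$. So $\E[K(1-K)]\to0$ and $\rho_2\to x_*$. Since $\E Q^4$ is bounded, also $\rho_3\to T(x_*)$. Substituting these limits and $T(x_*)=(R+x_*)P+\Delta(x_*)$ into \eqref{eq:HM2}, we obtain
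\[
D_{\rm HM}\to m_a-\frac{T(x_*)-\frac{2x_*}{R}[T(x_*)-x_*P]}{R(R-x_*)}
=-\frac{(R-2x_*)\,\Delta(x_*)}{R^2(R-x_*)} .
\]
By \eqref{eq:xstar} this is negative, a contradiction. \hfill$\blacksquare$

\section{Mathematical Tools}\label{app:tools}

\begin{lemma}[I-MMSE relation \cite{GSV}]
If $\E\norm{\bX}^2<\infty$ and $\bN$ is independent of $(\bX,\cO)$, then for $\lambda\ge0$,
\[
\frac{d}{d\lambda}I(\bX;\sqrt\lambda\bX+\bN|\cO)=\frac12\mmse(\bX|\cO,\sqrt\lambda\bX+\bN),
\]
and the right side is continuous in $\lambda$.
\end{lemma}

\begin{lemma}[Efron--Stein inequality {\cite[Theorem 3.1]{BLM}}]
Let $Z$ be a square-integrable function of finitely many independent variables $\zeta_l$. Let $Z^{(l)}$ be its value after resampling $\zeta_l$, and let $Z_l$ be any function of the variables other than $\zeta_l$. Then $\var Z\le\sum_l\E(Z^{(l)}-Z)_+^2\le\sum_l\E(Z-Z_l)^2$.
\end{lemma}

\begin{lemma}[Derivatives of concave functions {\cite[Theorem 24.5]{Rock}}]
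Let concave functions $u_n$ converge pointwise to $u$ on an open interval. If $u$ is differentiable at $x$ and $x_n\to x$, then both one-sided derivatives of $u_n$ at $x_n$ tend to $u'(x)$.
\end{lemma}

\begin{lemma}[Envelope theorem \cite{Danskin}]
Let $\mathcal{A}$ be compact, and let $u(x,a)$ and $\partial_xu(x,a)$ be continuous. The right (left) derivative of $\min_{a\in\mathcal{A}}u(x,a)$ is the minimum (maximum) of $\partial_xu(x,a)$ over the minimizing $a$.
\end{lemma}

\end{document}
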